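# Exact Chern numbers from Hofstadter strips of minimal width

Claude

*Autonomous unpublished manuscript*

## Abstract

**In a Hofstadter strip, the transverse displacement over a Bloch oscillation approaches the Chern number as the transverse tunneling vanishes. Here we show how to obtain this integer exactly at finite tunneling, and we determine how many legs are needed. Consider any lattice whose neighboring legs are coupled with strength at most $J$, and an energy at distance at least $\Delta$ from the bulk spectrum. The Chern number equals the winding number of an explicit determinant built from $N$ legs whenever $\Delta>\Delta_N$, where $\Delta_N=J\sin\frac{\pi}{N+2}$ for even $N$ and $\Delta_N=2J\sin\frac{\pi}{2N+4}$ for odd $N$. The flux, the hopping along the legs and the disorder are arbitrary. The threshold is optimal for every $N\ge2$: below it, one and the same strip occurs inside insulators of every Chern number. At flux $2\pi/3$, three legs give the exact integer up to isotropic tunneling, with an explicit tolerance to disorder and to measurement errors.**

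## 1 Introduction

The Hall conductance of a two-dimensional insulator is fixed by an integer, the Chern number [1]. This integer counts the particles carried across the sample when one flux quantum is inserted [2,3]. Its definition refers to an infinite or periodic lattice, and it is not obvious how much of the lattice is needed to determine it.

Synthetic lattices make this a practical question. When the internal states of an atom serve as sites, the Hofstadter model is realized as a long strip with sharp edges and few legs [4–6]. The edge states of such a strip hybridize, and its topology crosses over between one and two dimensions [7].

Mugel et al. [8] proposed to read the Chern number from the transverse displacement of a wavepacket over one Bloch oscillation. For three legs and flux $2\pi/3$ they derived the displacement $1-(J_y/3J_x)^2+\dots$, found $0.88$ at $J_y=J_x$, and studied disorder numerically. Genkina et al. [9] measured strips of three and five legs and used the Diophantine equation of the Hofstadter model to improve the estimate. Even the theoretical values of their estimator, $0.97$ and $1.07$, are not integers.

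Exact statements are known in other settings. Hatsugai's edge-state winding number [10] uses a clean lattice cut to a width commensurate with the flux. Reflection amplitudes [11] and the complex spectra of ribbons with edge dissipation [12] reproduce the Chern number for wide samples. The spectral localizer [13,14] is exact on finite disordered samples, and its one-direction form [15] is closely related to the determinant used below. The criteria of Refs. [13,14] are only sufficient, however. They require a size growing as the inverse square of the gap, estimated in Ref. [14] at about twenty cells.

In this work we find the exact threshold at which $N$ legs determine the Chern number, and we give a formula that works down to that threshold. The required width is $N\simeq\pi J/\Delta-2$, independently of the bandwidth along the legs. To our knowledge, neither the threshold nor a formula attaining it was known. We then explain how to measure the result and bound the effect of imperfections. All results are analytical.

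## 2 The model

### 2.1 Hofstadter model and its generalizations

We set $\hbar$ and the lattice spacing to one. Let $k$ be the quasi-momentum along $x$, and let $n$ label the legs along $y$. We consider non-interacting particles with
$$
(H(k)\psi)_n=h_n(k)\psi_n-T_n(k)\psi_{n+1}-T_{n-1}^\dagger(k)\psi_{n-1},\qquad \|T_n(k)\|\le J. \tag{1}
$$
Here $h_n=h_n^\dagger$ and $T_n$ are finite matrices. They are continuous and $2\pi$-periodic in $k$, and periodic in $n$ with any period. The Hofstadter model with flux $\Phi=2\pi p/q$ is the scalar case
$$
h_n=-2J_x\cos(k-n\Phi),\qquad T_n=J_y=J. \tag{2}
$$
Equation (1) also covers Zeeman shifts and unequal rung couplings. Disorder is included through a supercell of arbitrary size [16], and none of our thresholds depends on that size.

We fix an energy $E$ and assume that $H$ has no spectrum in $(E-\Delta,E+\Delta)$. Let $\mathcal C$ be the total Chern number of the bands below $E$, with the sign convention of Ref. [8]. It is the number of particles pumped towards increasing $n$ when $k$ advances by $2\pi$. The Chern number of one band is the difference between the values in the adjacent gaps.

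We will use a standard expression for $\mathcal C$. Let $L$ be a multiple of the period. Let $K(\varphi)$ be $H(k)-E$ acting on sequences with $\psi_{n+L}=e^{i\varphi}\psi_n$, and let $P(\varphi)$ project on its negative eigenvalues. Take a continuous basis $e(k,\varphi)$ of the range of $P(\varphi)$ for $0\le\varphi\le2\pi$, periodic in $k$, and write $e(k,2\pi)=e(k,0)\mathcal W(k)$. Stokes' theorem gives
$$
\mathcal C=\operatorname{wind}\det\mathcal W,\qquad \operatorname{wind}Z\equiv\frac1{2\pi}\oint d\arg Z(k). \tag{3}
$$

### 2.2 Strips and their critical gap

The strip Hamiltonian $H_N(k)$ is the restriction of Eq. (1) to legs $1,\dots,N$, with open boundaries and $N\ge2$. We will show that the strip determines $\mathcal C$ when $\Delta$ exceeds
$$
\Delta_N=\begin{cases}J\sin\dfrac{\pi}{N+2},&N\text{ even},\\[2ex] 2J\sin\dfrac{\pi}{2N+4},&N\text{ odd},\end{cases} \tag{4}
$$
and that it need not do so for any smaller $\Delta$.

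| $N$ | 2 | 3 | 4 | 5 | 17 |
|---|---|---|---|---|---|
| $\Delta_N/J$ | 0.707 | 0.618 | 0.500 | 0.445 | 0.165 |

## 3 Exact measurement of the Chern number

The idea is to insert the twist $\varphi=2\pi$ in two finite steps, both located on the strip. We first show that this leads to a determinant involving only $H_N$, whose winding number is $\mathcal C$. We then optimize the two steps, and finally discuss how to measure the determinant.

### 3.1 Strip determinant and Chern number

Choose two sequences of angles $a_n,b_n$, with $n=0,\dots,N+1$, which we call profiles. Their increments $\alpha_n=a_{n+1}-a_n$ and $\beta_n=b_{n+1}-b_n$ must lie in $[0,\pi/2]$, and
$$
a_0=b_0=0,\qquad a_{N+1}+b_{N+1}=\pi,\qquad 0<a_n+b_n<\pi\quad(1\le n\le N).
$$
The cost of a profile is the maximum over real unit vectors $v$,
$$
\Lambda(a)=\max_{v}\;2J\sum_{n=0}^{N}\sin\alpha_n\,v_nv_{n+1}. \tag{5}
$$
For $\mu>0$ define the matrix $B(k)$ on the strip by the blocks
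$$
B_{nn'}=\sin(b_n+a_{n'})\,(H_N-E)_{nn'}+i\gamma_n\delta_{nn'}, \tag{6}
$$
$$
\gamma_n=\mu\cos(a_n+b_n)+\frac{J^2}{\mu}\left(\delta_{n,1}\sin\alpha_0\sin\beta_0-\delta_{n,N}\sin\alpha_N\sin\beta_N\right).
$$

**Result 1.** *If $\Lambda(a),\Lambda(b)\le\mu<\Delta$, then $B(k)$ is invertible for all $k$, and $\operatorname{wind}\det B=\mathcal C$.*

We prove this in four steps.

#### 3.1.1 A bound on null vectors

Let $K,K'$ be Hermitian matrices without spectrum in $(-\Delta,\Delta)$. Let $U,V$ be unitary, with
$$
\|U^\dagger K'U-K\|\le2\mu,\qquad\|V^\dagger KV-K'\|\le2\mu,\qquad 0<\mu<\Delta, \tag{7}
$$
and set
$$
A=(\mu+K)+V(\mu-K')U. \tag{8}
$$
We claim that $A\psi=0$ implies $VU\psi=\psi$, and that it implies $\psi=0$ if the first inequality in Eq. (7) is strict.

Put $X=K'-\mu$ and $Y=V^\dagger(K+\mu)V$. By Eq. (7), $D=Y-X\ge0$. Consider the path
$$
X+tD=(1-t)K'+tV^\dagger KV+(2t-1)\mu,\qquad 0\le t\le1.
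$$
For $t\le\frac12$ it differs from $K'$ by at most $2\mu t+(1-2t)\mu=\mu$ in norm. For $t\ge\frac12$ it differs from $V^\dagger KV$ by at most $\mu$. It is therefore invertible throughout, and
$$
X^{-1}-Y^{-1}=\int_0^1(X+tD)^{-1}D\,(X+tD)^{-1}dt\;\ge\;0. \tag{9}
$$
If $A\psi=0$, then $\xi\equiv XU\psi=YV^\dagger\psi$. Consequently
$$
0\le\langle\xi,(X^{-1}-Y^{-1})\xi\rangle=-\langle\psi,(K-U^\dagger K'U+2\mu)\psi\rangle\le0. \tag{10}
$$
Both expressions vanish. The first then gives $X^{-1}\xi=Y^{-1}\xi$, which is $U\psi=V^\dagger\psi$. In the strict case the second gives $\psi=0$.

#### 3.1.2 Reduction to the strip

Take $L\ge N+3$. We may assume that $T_0^\dagger T_0=T_NT_N^\dagger=J^2$, as holds in the Hofstadter model.

If this fails, add orbitals of energy $E+M$ to leg $0$ of each period and couple them to leg $1$ by $(J^2-T_0^\dagger T_0)^{1/2}$. Do the same between legs $N+1$ and $N$. For energies within $\Delta$ of $E$, eliminating the new orbitals adds a term of norm at most $J^2/(M-\Delta)$. For large $M$, the half-gap thus stays above $\mu$ while these couplings are switched on. Neither $\mathcal C$ nor $H_N$ changes.

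Extend the profiles by keeping them constant for $N+1\le n\le L$ and setting $a_{n+L}=a_n+a_{N+1}$, and likewise for $b$. The operator $U=e^{2ia_n}$ takes the twist from $0$ to $2a_{N+1}$, and $V=e^{2ib_n}$ takes it on to $2\pi$.

Let $K=K(0)$ and $K'=K(2a_{N+1})$. The only nonzero blocks of $U^\dagger K'U-K$ lie on the bonds $(n,n+1)$ with $0\le n\le N$, and their norms are at most $2J\sin\alpha_n$. Hence $\|U^\dagger K'U-K\|\le2\Lambda(a)$. The same reasoning applies to $V$, so Eq. (7) holds.

On legs $0,\dots,L-1$, Eq. (8) becomes
$$
\tfrac i2\left(e^{-ib}Ae^{-ia}\right)_{nn'}=\sin(b_n+a_{n'})K_{nn'}+i\mu\cos(a_n+b_n)\,\delta_{nn'}. \tag{11}
$$
The sine vanishes when both legs lie outside the strip. There the matrix is diagonal, equal to $i\mu$ on leg $0$ and to $-i\mu$ on the other outside legs. This has two consequences.

First, $A$ is invertible. A null vector obeys $e^{2i(a_n+b_n)}\psi_n=\psi_n$, so it vanishes on the strip. The outside rows of Eq. (11) then force it to vanish everywhere.

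Second, the outside legs can be eliminated exactly. Leg $0$ contributes $i\sin\alpha_0\sin\beta_0\,T_0^\dagger T_0/\mu$ to leg $1$. Leg $N+1$ contributes $-i\sin\alpha_N\sin\beta_N\,T_NT_N^\dagger/\mu$ to leg $N$. The result is Eq. (6), so $\det A$ equals $\det B$ times a nonzero constant.

#### 3.1.3 Flattening the bands

The representation $\operatorname{sgn}K=\frac1\pi\int(K+it)^{-1}dt$, taken as a principal value, and the resolvent identity give the familiar bound [17]
$$
\|U^\dagger(\operatorname{sgn}K')U-\operatorname{sgn}K\|\le\frac1\pi\int_{-\infty}^{\infty}\frac{2\mu\,dt}{\Delta^2+t^2}=\frac{2\mu}{\Delta}. \tag{12}
$$
The same bound holds for $V$.

Now replace $K$ by $(1-s)K+s\Delta\operatorname{sgn}K$, do the same for $K'$, and replace $\mu$ by $\mu_s=(1-s)\mu+s\Delta$. The gap is preserved, and the two norms in Eq. (7) remain at most $2\mu$. For $0<s<1$ we have $\mu<\mu_s<\Delta$. The strict case of Sec. 3.1.1 shows that the deformed matrix $A_s$ is invertible. At the endpoint,
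$$
A_1=2\Delta\,(1-P+VP'U),
$$
where $P$ and $P'$ are the negative-energy projectors of $K$ and $K'$.

Equation (12) gives $\|U^\dagger P'U-P\|\le\mu/\Delta<1$. Thus $P'UP$ is a bijection between the two occupied spaces, and so is $PVP'$. The block of $A_1/2\Delta$ on the range of $P$ is the invertible map
$$
\mathcal W=(PVP')(P'UP). \tag{13}
$$
Since $(P'UP)\mathcal W^{-1}(PVP')=P'$, the Schur complement of this block is the identity on the range of $1-P$. Therefore $A_1$ is invertible too, and $\operatorname{wind}\det B=\operatorname{wind}\det\mathcal W$.

#### 3.1.4 Identification with the Chern number

Choose a basis $e(k)$ of the range of $P$, continuous and periodic in $k$. This is always possible on a circle. For $0\le t\le1$ we have $\Lambda(ta)\le\Lambda(a)$, because the increments lie in $[0,\pi/2]$. Equation (12) therefore also holds for $e^{2ita}$, and $P(2ta_{N+1})\,e^{2ita}e(k)$ is a basis for every $t$.

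Continuing in the same way with $e^{2itb}$ gives a continuous basis for all $0\le\varphi\le2\pi$. It ends at $\mathcal We(k)$. Equation (3) now yields $\operatorname{wind}\det\mathcal W=\mathcal C$, which proves Result 1.

The phase of $\det B$ thus plays the role of a transverse polarization. Indeed, Eq. (8) resembles the polarization determinants of Refs. [18,19], with the occupation function replaced by the linear function $(\mu-K)/2\mu$. The linearity is what removes the rest of the lattice.

### 3.2 Optimal profiles

For even $N$, take $a=b$, with increments $\pi/(N+2)$ on the bonds $n=0,2,\dots,N$ and zero elsewhere. These bonds share no leg, so $\Lambda=J\sin\frac\pi{N+2}=\Delta_N$.

For odd $N$, put $\eta=\pi/(2N+4)$ and take $a=b$ with
$$
\tan a_n=\frac{\sin n\eta}{\cos(n+1)\eta}\quad(n\text{ even}),\qquad\tan a_n=\frac{\sin(n+1)\eta}{\cos n\eta}\quad(n\text{ odd}). \tag{14}
$$
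Then $a_0=0$ and $a_{N+1}=\pi/2$. For even $n$ one finds $\tan a_{n+1}-\tan a_n=2\sin\eta$, and for odd $n$ one finds $\cot a_n-\cot a_{n+1}=2\sin\eta$. Equivalently,
$$
J\sin\alpha_n=\Delta_N\times\begin{cases}\cos a_n\cos a_{n+1},&n\text{ even},\\ \sin a_n\sin a_{n+1},&n\text{ odd}.\end{cases}
$$
Apply $2rs\le r^2+s^2$ to each term of Eq. (5). Every leg belongs to at most one even and one odd bond, so the sum is at most $\Delta_N\sum_n(\cos^2a_n+\sin^2a_n)v_n^2=\Delta_N$.

**Result 2.** *With these profiles and $\mu=\Delta_N$, one has $\operatorname{wind}\det B=\mathcal C$ for every lattice of the form (1) with $\Delta>\Delta_N$.*

The formula simplifies if, on each bond inside the strip, one of the two profiles is constant. In that case
$$
\sin(b_n+a_{n+1})\sin(b_{n+1}+a_n)=\sin(a_n+b_n)\sin(a_{n+1}+b_{n+1}).
$$
Rescaling rows and columns by positive constants then turns $B$ into $H_N-E+i\,\mathrm{diag}[\gamma_n/\sin(a_n+b_n)]$. Two choices are useful.

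*Any width.* Let $a$ increase by $\pi/(N+1)$ on even bonds, and let $b$ do so on odd bonds. With $\mu=J\sin\frac\pi{N+1}$ we obtain
$$
\mathcal C=\operatorname{wind}\det\left[H_N-E+i\mu\cot\frac{\pi\hat n}{N+1}\right]\qquad\text{for }\Delta>\mu. \tag{15}
$$
Since $\mu\le\Delta_{N-1}$, this costs at most one leg more than the optimum.

*Three legs.* Let $g=2\sin\frac\pi{10}=(\sqrt5-1)/2$, so that $g^2=1-g$. Define $\sin\theta=g$ and $\zeta=\pi/4-\theta/2$, and take the increments
$$
\alpha=(\theta,0,\zeta,\zeta),\qquad\beta=(\zeta,\zeta,0,\theta).
$$
Because $2\sin^2\zeta=1-g=g^2$, both costs equal $J\max(\sin\theta,\sqrt2\sin\zeta)=gJ=\Delta_3$. With $\mu=gJ$, the imaginary potential vanishes on the central leg. On the outer legs it is $\pm(1+g)J\tan\zeta=\pm\sqrt g\,J$. Writing $\hat y=\mathrm{diag}(-1,0,1)$, we find
$$
\mathcal C=\operatorname{wind}Z,\qquad Z=\det(H_3-E-i\gamma\hat y),\qquad\gamma=\sqrt g\,J,\qquad\text{for }\Delta>\Delta_3. \tag{16}
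$$

### 3.3 Measurement on the Hofstadter strip

#### 3.3.1 Bloch oscillations

For a clean strip, the determinant follows from the observables used in Ref. [8]. A weak force $F$ sweeps $k$ through the Brillouin zone, and a wavepacket adiabatically follows one of the nondegenerate levels $E_j(k)$. Its motion along $x$ gives the dispersion through $F\,d\langle x\rangle=dE_j$, with the offsets fixed by spectroscopy at one momentum. Spin-resolved imaging gives the leg populations $\rho_{j,n}(k)$. The spectral theorem then gives
$$
h_n(k)=\sum_j\rho_{j,n}(k)\,E_j(k). \tag{17}
$$
Together with the rung couplings, this fixes $B(k)$.

For three legs, expanding Eq. (16) in $\gamma$ gives directly
$$
Z=\prod_j(E_j-E)+\gamma^2\sum_j\left(1-\langle y^2\rangle_j\right)(E_j-E)-i\gamma\sum_j\langle y\rangle_j\prod_{l\ne j}(E_l-E). \tag{18}
$$
The transverse displacements $\langle y\rangle_j$ are not individually quantized, but the winding of this combination is exactly $\mathcal C$. Neither the flux nor the Diophantine equation enters.

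#### 3.3.2 A quantized displacement

With a second internal state, the winding becomes a displacement, and no Bloch oscillation is needed. We adapt the mean chiral displacement of Ref. [20]. Assume finite-range hopping along $x$, and consider
$$
\begin{pmatrix}\epsilon(t)&B\\B^\dagger&-\epsilon(t)\end{pmatrix}.
$$
For $B$ taken in the rescaled form (15) or (16), a spin rotation turns this into two strips $\pm(H_N-E)$ with an on-site coupling. Any disorder must therefore act on the two with opposite signs.

Write $B^\dagger=QR$, with $Q$ unitary and $R>0$. Conjugation by $\mathrm{diag}(1,Q)$ reduces the dynamics to two-level problems with coupling $R$. Atoms starting in the upper component, on the sites of one unit cell, evolve into the columns of $\Psi=(f_\uparrow(R),Qf_\downarrow(R))^T$, where $f_{\uparrow,\downarrow}$ are the two-level amplitudes. Their summed displacement, counted in unit cells, is
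$$
\oint\frac{dk}{2\pi}\operatorname{tr}\Psi^\dagger i\partial_k\Psi=\oint\frac{dk}{2\pi}\operatorname{tr}\left[|f_\downarrow(R)|^2\,Q^\dagger i\partial_kQ\right]. \tag{19}
$$
The omitted terms have the form $\operatorname{tr}[f(R)\partial_kR]$, which is a total derivative.

For a linear sweep $\epsilon=vt$ over all times, the Landau–Zener formula gives $|f_\downarrow|^2=1-e^{-\pi R^2/v}$. Up to an error exponentially small in $1/v$, Eq. (19) then equals $-\operatorname{wind}\det Q=\mathcal C$. A slow sweep moves the atoms by $\mathcal C/N$ sites, averaged over their initial site, with no finite-width correction.

## 4 Pumping in narrow strips

### 4.1 Three legs at flux $2\pi/3$

The bulk spectrum is given by Chambers' relation [21],
$$
|w(E)|\le2(J_x^3+J_y^3),\qquad w(E)=E^3-3(J_x^2+J_y^2)E.
$$
With $S=(9J_x^2-6J_xJ_y+9J_y^2)^{1/2}$, the lower gap extends from $-(J_x+J_y)$ to $(J_x+J_y-S)/2$. At its center,
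$$
\Delta=\tfrac14\left[3(J_x+J_y)-S\right].
$$
The condition $\Delta>gJ_y$ becomes
$$
\frac{J_y}{J_x}<\frac{3g}{3-2g}\simeq1.05. \tag{20}
$$
The upper gap has the same width. Both regimes studied in Ref. [8] are therefore covered. Equation (16) returns the band Chern numbers $1,-2,1$ exactly, where the displacements gave $0.99,-1.94,0.97$ at $J_y=J_x/5$, and $0.88$ for the lowest band at $J_y=J_x$.

This can be checked by hand. Measuring $k$ from the minimum of the central leg,
$$
Z=-w(E)-2J_x^3\cos3k+(E+2J_x\cos k)\left(-\gamma^2-J_y^2+2\sqrt3\,i\gamma J_x\sin k\right).
$$
Take $J_x=J_y=1$ and $E=-(1+\sqrt3)/2$. Then $Z$ is real only at $k=0$, at $k=\pi$ and at $\cos k=-E/2$. It is positive only at $k=\pi$, where $Z\simeq1.80$ and the curve crosses the real axis upwards. The winding number is $1$.

### 4.2 Arbitrary tunneling ratio and higher Chern numbers

Result 2 uses nothing about the lattice except $J$ and $\Delta$. For the clean Hofstadter model, periodicity can replace the condition on the gap. This supplement is a short consequence of Hatsugai's transfer-matrix construction [10].

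Let $N$ be a multiple of $q$, let $E$ lie in any gap, and set $J_y=1$. Let $\mathcal M(k)$ be the transfer matrix taking $(\psi_1,\psi_0)$ to $(\psi_{N+1},\psi_N)$. Expanding the determinant in its two corner entries gives
$$
Z'\equiv\det\left(H_N-E+i|1\rangle\langle1|-i|N\rangle\langle N|\right)=\mathcal M_{11}-\mathcal M_{22}-i(\mathcal M_{12}+\mathcal M_{21}).
$$
In a gap, $\mathcal M$ has real eigenvalues $\lambda^{\pm1}$ with $|\lambda|>1$, and eigenvectors $(\cos\chi_\pm,\sin\chi_\pm)$. Inserting its spectral decomposition,
$$
Z'=-i\,\frac{\lambda-\lambda^{-1}}{\sin(\chi_+-\chi_-)}\,e^{-i(\chi_++\chi_-)}\ne0. \tag{21}
$$
The two eigenvectors are never parallel, so their angles advance equally around the zone. Hence $\operatorname{wind}Z'$ is the total decrease of $\chi_-/\pi$.

Now $\cot\chi_-=\langle1|(H_+-E)^{-1}|1\rangle$, where $H_+$ is the half-lattice $n\ge1$. The angle $\chi_-$ therefore decreases through a multiple of $\pi$ exactly when an edge level of $H_+$ descends through $E$. The net number of such descents is $\mathcal C$, by the bulk-edge correspondence [10].

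Thus $\operatorname{wind}Z'=\mathcal C$ for every $J_y/J_x$. At flux $2\pi/3$ this is Eq. (16) with $\gamma=J_y$, and it includes the strong coupling $J_y\approx7J_x$ of Ref. [9]. At flux $4\pi/5$, five legs give exactly $-2$ in the lowest gap.

### 4.3 Strips below the critical gap

We now show that no method can improve on Eq. (4) in the class (1).

**Result 3.** *For every $N\ge2$ there is a strip $H_N$ with the following property. For any $\Delta<\Delta_N$ and any integer $c$, it is the restriction of a lattice (1) with half-gap at least $\Delta$ and Chern number $c$.*

We set $J=1$ and $E=0$ and use one orbital per leg. The strip has $h_1=\dots=h_N=0$ and does not depend on $k$. We first attach legs $0$ and $N+1$ with $T_0=T_N=1$, and show that their energies can be varied without reducing the half-gap below $\Delta_N$. We then assemble these clusters into a pump.

#### 4.3.1 Odd number of legs

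Take all $T_n=1$, with $h_0=u$ and $h_{N+1}=1/u$. Let $D_l(\omega)$ be the characteristic polynomial of a uniform chain of $l$ sites, so that $D_{l+1}=\omega D_l-D_{l-1}$. The characteristic polynomial of the cluster is
$$
D_{N+2}-(u+u^{-1})D_{N+1}+D_N=(\omega-u-u^{-1})\,D_{N+1}.
$$
Its roots are $u+1/u$ and $2\cos\frac{\pi j}{N+2}$, with $j=1,\dots,N+1$. For every real $u\neq0$, the smallest modulus is $2\sin\frac\pi{2N+4}=\Delta_N$.

#### 4.3.2 Even number of legs

Put $\kappa=\pi/(N+2)$. Take $T_n=1$ on even bonds and $T_n=\cos\kappa$ on odd bonds, with $h_0=u$ and $h_{N+1}=-u$. By mirror symmetry, the characteristic polynomial is $\tilde D(\omega)-u^2D(\omega)$. Here $\tilde D$ belongs to the cluster at $u=0$, and $D$ to the strip alone.

Both of these chains are bipartite with sublattices of equal size, so their spectra follow from the squared Hamiltonian on the even legs $n=2j$. This is a tridiagonal matrix with positive off-diagonal entries. Substitution shows that it has the eigenvalue $\sin^2\kappa$, with eigenvector $(-1)^j\cos j\kappa$ for the cluster and $(-1)^j\sin j\kappa$ for the strip. These vectors alternate strictly in sign, so this is the lowest eigenvalue.

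Hence neither $\tilde D$ nor $D$ vanishes for $|\omega|<\sin\kappa$. Their signs on this interval are opposite, since $\tilde D(0)=(-1)^{N/2+1}$ and $D(0)=(-1)^{N/2}\cos^N\kappa$. For every $u$, the cluster has no level with $|\omega|<\sin\kappa=\Delta_N$.

#### 4.3.3 Closing the cycle

Repeat the cluster with period $N+3$, inserting one uncoupled buffer leg between successive copies. Let $M$ be large. When an outer leg has energy $\pm M$ and the adjacent buffer has energy $\mp M$, we can *swap* them as follows:

1. Switch off the tunneling between the outer leg and the strip.
2. Switch on a unit tunneling between the outer leg and the buffer.
3. Exchange their energies continuously, keeping them opposite.
4. Restore the original tunnelings, in reverse order.

The levels of the isolated pair always have modulus at least $1$. Detaching a leg of energy $\pm M$ moves the low levels of the cluster by $O(1/M)$.

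We now let $(h_0,h_{N+1},h_{\rm buffer})$ run through a cycle as $k$ crosses the zone. For even $N$ the cycle is
$$
(M,-M,-M)\xrightarrow{\text{sweep }u}(-M,M,-M)\xrightarrow{\text{swap }N+1}(-M,-M,M)\xrightarrow{\text{swap }0}(M,-M,-M).
$$
For odd $N$ it is
$$
\begin{aligned}
(M,\tfrac1M,-M)&\xrightarrow{\text{sweep }u}(\tfrac1M,M,-M)\xrightarrow{\text{swap }N+1}(-\tfrac1M,-M,M)\\
&\xrightarrow{\text{sweep }u}(-M,-\tfrac1M,M)\xrightarrow{\text{swap }0}(M,\tfrac1M,-M),
\end{aligned}
$$
where the small energy $\pm1/M$ is reversed continuously during each swap. In both cases the half-gap is at least $\Delta_N-O(1/M)$ throughout.

The bond between leg $N+1$ and the buffer is active during one swap only. The pair is then isolated, and its single occupied state moves from the buffer to leg $N+1$. Exactly one particle crosses the bond, so $\mathcal C=-1$ [3]. Running the cycle $-c$ times, backwards if $c>0$, gives $\mathcal C=c$ with the same strip. This proves Result 3.

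The hopping along $x$ can also be made of finite range. It suffices to replace the functions of $k$ by Fejér means of high order, which converge uniformly, preserve $|T_n|\le1$ and leave the strip unchanged.

## 5 Robustness of the method

### 5.1 Static disorder

Add on-site energies with arbitrary values in $[0,\delta_{\max}]$, and shift $E$ by $\delta_{\max}/2$. The remaining perturbation has norm at most $\delta_{\max}/2$. Switching it on keeps the half-gap above $\Delta_N$, provided that
$$
\delta_{\max}<2(\Delta-\Delta_N). \tag{22}
$$
The Chern number is then that of the clean lattice, and Result 2 applies. The winding number is exact for every realization, without averaging.

For three legs at flux $2\pi/3$ and $J_y=J_x/5$, we have $\Delta\simeq0.186J_x$ and $\Delta_3\simeq0.124J_x$. Any $\delta_{\max}\le0.12J_x$ is allowed, which is more than a quarter of the direct gap $0.42J_x$. At $J_y=J_x$, Eq. (22) allows $0.03J_x$ with three legs, $0.26J_x$ with four and $0.37J_x$ with five.

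### 5.2 Measurement errors

A finite force, a trap, noise and discrete sampling all produce errors in the reconstructed energies (17). Suppose that the interpolated functions are continuous and periodic in $k$, and that they differ from the true ones by less than $\Delta-\Delta_N$.

The errors can then be regarded as a perturbation of the lattice on legs $1,\dots,N$ of each period. This perturbation keeps the half-gap above $\Delta_N$ and does not change $\mathcal C$. By Result 2, the reconstructed determinant has exactly the correct winding number. The adiabatic limit therefore has to be reached only to a finite, known accuracy.

## 6 Conclusions and Outlook

We have shown that a strip of $N$ legs determines the Chern number exactly when $\Delta>\Delta_N$, and that no smaller threshold is valid. The integer is the winding number of an explicit determinant, accessible through Bloch oscillations or as the displacement produced by a Landau–Zener sweep. This replaces the weak-tunneling limit of Ref. [8] by an identity at finite tunneling and finite width, which holds in the presence of disorder.

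The method takes a lower bound on the bulk gap as an input, and Result 3 shows that some such information is unavoidable. The optimality refers to the full class (1). Additional structure, such as the periodicity used in Sec. 4.2, can allow narrower strips. We have not settled the borderline case $\Delta=\Delta_N$.

The deformation in Sec. 3.1 is carried out separately at each $k$. This suggests that the same threshold governs the second Chern number of four-dimensional lattices with one short direction. Whether a sharp width exists for interacting particles remains open.

## References

1. D. J. Thouless, M. Kohmoto, M. P. Nightingale and M. den Nijs, Phys. Rev. Lett. **49**, 405 (1982).
2. R. B. Laughlin, Phys. Rev. B **23**, 5632 (1981).
3. D. J. Thouless, Phys. Rev. B **27**, 6083 (1983).
4. A. Celi et al., Phys. Rev. Lett. **112**, 043001 (2014).
5. M. Mancini et al., Science **349**, 1510 (2015); B. K. Stuhl et al., Science **349**, 1514 (2015).
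6. T. Chalopin et al., Nat. Phys. **16**, 1017 (2020).
7. F. Balling-Ansø, A. Pal, A. M. Cook and A. E. B. Nielsen, *Transition between one- and two-dimensional topology in a Chern insulator of finite width*, arXiv:2602.16411.
8. S. Mugel, A. Dauphin, P. Massignan, L. Tarruell, M. Lewenstein, C. Lobo and A. Celi, *Measuring Chern numbers in Hofstadter strips*, arXiv:1705.04676.
9. D. Genkina et al., *Imaging topology of Hofstadter ribbons*, arXiv:1804.06345.
10. Y. Hatsugai, Phys. Rev. Lett. **71**, 3697 (1993); Phys. Rev. B **48**, 11851 (1993).
11. G. M. Graf and G. Ortelli, Phys. Rev. B **77**, 033304 (2008).
12. F. Schindler, K. Gu, B. Lian and K. Kawabata, *Hermitian bulk – non-Hermitian boundary correspondence*, arXiv:2304.03742.
13. T. A. Loring and H. Schulz-Baldes, J. Noncommut. Geom. **14**, 1 (2020).
14. A. Cerjan and H. Schulz-Baldes, *Detecting local topology with the spectral localizer*, arXiv:2506.14174.
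15. A. Y. Chaou, A. G. Grushin and P. d'Ornellas, *Simple invariants for band topology*, arXiv:2609.07775.
16. Q. Niu, D. J. Thouless and Y.-S. Wu, Phys. Rev. B **31**, 3372 (1985).
17. C. Davis and W. M. Kahan, SIAM J. Numer. Anal. **7**, 1 (1970).
18. R. Resta, Phys. Rev. Lett. **80**, 1800 (1998).
19. C.-E. Bardyn, L. Wawer, A. Altland, M. Fleischhauer and S. Diehl, Phys. Rev. X **8**, 011035 (2018).
20. F. Cardano et al., Nat. Commun. **8**, 15516 (2017); M. Maffei, A. Dauphin, F. Cardano, M. Lewenstein and P. Massignan, arXiv:1708.02778.
21. W. G. Chambers, Phys. Rev. **140**, A135 (1965).
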